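\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}

\title{Asymptotic bounds on the numbers of piecewise affine and vectorial bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bent function on $n$ variables is called piecewise affine if it is affine on every part of some partition of $F_2^n$ into affine subspaces of dimension $n/2$. We prove that the binary logarithm of the number of such functions lies between $(1-o(1))n2^{n/2}$ and $O(n\log\log n\cdot 2^{n/2})$. We also find the asymptotics of the logarithm of the number of partitions of $F_2^n$ into $k$-dimensional affine subspaces for all $k$, apart from one transition range where the bounds differ by a factor of at most $2+o(1)$. It improves the Maiorana--McFarland bound for plateaued functions by an unbounded factor. Finally, we show that the logarithm of the number of vectorial bent functions with $m$ outputs is $O(n^2 2^{n-m/3})$.
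\end{abstract}

\section{Definitions, preliminaries, and main results}

The growth rate of the number $b_n$ of bent functions on $n$ variables is unknown. The Maiorana--McFarland family~\cite{McF} gives $\log_2 b_n\ge(1-o(1))\frac n2 2^{n/2}$. Potapov, Taranenko, and Tarannikov~\cite{PTT} replaced $\frac n2$ by $\frac{3n}4$ by counting partitions of the Boolean hypercube into $2$-dimensional affine subspaces, and Haugland~\cite{Hau} replaced it by $n$. In the other direction, Potapov~\cite{Pot} proved that $\log_2b_n\le\frac{11}{32}2^n(1+o(1))$.

The functions of~\cite{McF} and those giving the bound of~\cite{PTT} are glued from affine pieces. So it is natural to ask how many partitions into affine subspaces there are, and how many bent functions can be glued from such pieces by any method. We answer both questions almost completely. We also show that for bent functions with linearly many outputs the exponent $n$ in the upper bound can be reduced by a constant factor.

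We do not determine the growth of $b_n$ itself. Our lower bound has the same leading term as that of~\cite{Hau}, and our upper bounds do not apply to all Boolean bent functions. Table~1 compares the results with earlier bounds; factors $1+o(1)$ are omitted.

\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Class & Earlier bounds & This paper\\
\hline
piecewise affine bent, lower bound & $\frac{3n}4 2^{n/2}$~\cite{PTT} & $n2^{n/2}$\\
piecewise affine bent, upper bound & $\frac{n^2}4 2^{n/2}$ (trivial) & $O(n\log\log n\cdot2^{n/2})$\\
partitions into $\frac n2$-dimensional parts & $\le\frac{n^2}4 2^{n/2}$ (trivial) & $=\frac n2\log_2n\cdot2^{n/2}$\\
$s$-plateaued, $\log_2n\le s\le(1-\varepsilon)n$ & $\ge\frac{n+s}2 2^{(n-s)/2}$ (MM) & $\ge\frac{n-s}2\log_2n\cdot2^{(n-s)/2}$\\
bent with $n/2$ outputs & $O(n2^n)$ (trivial) & $O(n^22^{5n/6})$\\
\hline
\end{tabular}

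\medskip
Table 1. Binary logarithms of the cardinalities of some classes.
\end{center}

Let $F_2=\{0,1\}$, with addition $\oplus$ and the standard inner product $\langle\cdot,\cdot\rangle$ on $F_2^n$. A \textit{$k$-flat} is a set $A=a\oplus V(A)$, where $V(A)$ is a $k$-dimensional linear subspace. We denote by $N_n^k$ the number of unordered partitions of $F_2^n$ into $k$-flats. Throughout, $c=n-k$ is the codimension of the parts and $M=2^c$ is their number.

The \textit{Walsh transform} of $f:F_2^n\to F_2$ is $W_f(u)=\sum_x(-1)^{f(x)\oplus\langle u,x\rangle}$. The function $f$ is \textit{$s$-plateaued} if all $W_f(u)$ belong to $\{0,\pm2^{(n+s)/2}\}$, and \textit{bent} if all of them equal $\pm2^{n/2}$. An $s$-plateaued function is \textit{piecewise affine} if it is affine on every part of some partition of $F_2^n$ into flats of dimension $(n+s)/2$. Let $a_{n,s}$ be the number of such functions, and let $a_n=a_{n,0}$ be the number of piecewise affine bent functions.

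Piecewise affine bent functions include the completed Maiorana--McFarland class and the family used for the lower bound in~\cite{PTT}. The class is closed under affine equivalence, duality, and direct sums. Our first result shows that no construction inside it can improve the order $n2^{n/2}$ by more than a factor $O(\log\log n)$.

\begin{thm}\label{bent}
For even $n\to\infty$,
$$\bigl(1-O(n^{-1/2})\bigr)\,n\cdot2^{n/2}\le\log_2a_n\le O(n\log\log n)\cdot2^{n/2}.$$
\end{thm}

The asymptotics of $\log_2N_n^2$ was found in~\cite{PTT}, and other dimensions were studied in~\cite{BT}. The point of the next theorem is that $k$ may grow with $n$.

\begin{thm}\label{part}
Let $1\le k<n$, $c=n-k$, $\mu=c\cdot\min\{k,\log_2c\}$, and $\kappa=(1-2^{-c})k$. Then, uniformly in $k$ as $n\to\infty$,
$$(1-o(1))\max\{\mu,\kappa\}\le2^{-c}\log_2N_n^k\le(1+o(1))(\mu+\kappa).$$
\end{thm}

The two bounds are asymptotically equal unless $k$ has the order $c\log c$. Each new dimension adds about $c$ bits per part until $k$ reaches $\log_2c$, and then this growth stops. In particular, $\log_2N_n^{n/2}\sim\frac n2\log_2n\cdot2^{n/2}$. By Theorem~\ref{bent}, bent functions cannot use this additional logarithm. Plateaued functions can.

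\begin{thm}\label{plat}
Let $s\ge0$, and let $c=(n-s)/2$ be an integer tending to infinity. Then
$$\log_2a_{n,s}\ge(1-o(1))\,2^c\bigl(c\cdot\min\{s,\log_2c\}+n-c\bigr).$$
If $\log_2n\le s\le(1-\varepsilon)n$ for a fixed $\varepsilon>0$, then $\log_2a_{n,s}=(1+o(1))\,c\log_2n\cdot2^c$.
\end{thm}

A mapping $\Phi:F_2^n\to F_2^m$ is a \textit{vectorial bent function} if for all $a\ne0$ and all $y$ the equation $\Phi(x)\oplus\Phi(x\oplus a)=y$ has exactly $2^{n-m}$ solutions. Such mappings exist if and only if $n$ is even and $m\le n/2$~\cite{Nyb}. Let $b_{n,m}$ be their number.

\begin{thm}\label{vect}
Uniformly for $1\le m\le n/2$, we have $\log_2b_{n,m}=O(n^2\,2^{n-m/3})$.
\end{thm}

Bounding the coordinate functions separately by~\cite{Pot} gives only $O(m2^n)$, and we do not know of an earlier bound with a smaller exponent.

The lower bounds use the Cauchy--Schwarz inequality for cubes, as in~\cite{Gow}; a related pigeonhole argument appears in~\cite{Hau}. In the upper bounds, a small random part of an object restricts the rest. This idea is familiar from entropy bounds for matchings~\cite{Rad,Lur} and from the counting of Sidon sets~\cite{KLRS}.

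\section{Construction of bent and plateaued functions}

\begin{lemma}\label{cubes}
Let $\Gamma$ be a finite vector space over $F_2$ with subspaces $\Gamma_1,\ldots,\Gamma_j$, and let $P\subseteq\Gamma$ have density $\delta$. Then at least $\delta^{2^j}|\Gamma||\Gamma_1|\cdots|\Gamma_j|$ tuples $(p,h_1,\ldots,h_j)\in\Gamma\times\Gamma_1\times\cdots\times\Gamma_j$ satisfy
$$p\oplus v_1h_1\oplus\cdots\oplus v_jh_j\in P\quad\mbox{for all }v\in F_2^j.$$
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. For $h\in\Gamma_j$ put $P_h=P\cap(P\oplus h)$. The average density of $P_h$ equals the mean square of the densities of $P$ in the cosets of $\Gamma_j$, so it is at least $\delta^2$. Apply the induction hypothesis to each $P_h$ and use the convexity of $t\mapsto t^{2^{j-1}}$.
\end{proof}

We apply the lemma to the space $\Gamma$ of all maps from a set $I$ of size $M=2^c$ to $F_2^c$. The set $P$ consists of the bijections, so $\delta=M!/M^M\ge e^{-M}$. The tuples counted in the lemma are called \textit{admissible}.

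\begin{prop}\label{lower}
For $0\le j\le k$,
$$\log_2N_{c+k}^k\ge M\bigl(jc-(2^j-1)\log_2e\bigr)\qquad\mbox{and}\qquad\log_2N_{c+k}^k\ge(M-1)k.$$
\end{prop}

\begin{proof}
Take $\Gamma_1=\cdots=\Gamma_j=\Gamma$. For an admissible tuple, the flats
$$\bigl\{(v,\ p(i)\oplus v_1h_1(i)\oplus\cdots\oplus v_jh_j(i)):v\in F_2^j\bigr\},\qquad i\in I,$$
form an ordered partition of $F_2^{j+c}$, which determines the tuple. Hence
$$N_{c+j}^j\ge\delta^{2^j}M^{M(j+1)}/M!=\delta^{2^j-1}M^{Mj}.$$
Taking the product of each part with $F_2^{k-j}$ gives $N_{c+k}^k\ge N_{c+j}^j$.

For the second bound, choose a linear form $\lambda_\tau$ on $F_2^k$ for each of the $M-1$ binary words $\tau$ of length less than $c$. The flats
$$\bigl\{(v,y)\in F_2^k\times F_2^c:\ y_l=\sigma_l\oplus\lambda_{\sigma_1\ldots\sigma_{l-1}}(v),\ l=1,\ldots,c\bigr\},\qquad\sigma\in F_2^c,$$
form a partition. The forms can be read off from the parts passing through the points $(0,\sigma)$.
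\end{proof}

For $j=k=2$ this gives the two leading terms of the lower bound on $\log_2N_n^2$ in~\cite{PTT}, with no need to count transversals in latin hypercubes.

\medskip
\textbf{Construction (T):} Let $n=2m$, $1\le j\le m$, $c=m$, and $I=F_2^{m-j}\times F_2^j$. Let $\Gamma_l$ consist of the maps $h(x,\sigma)$ that depend only on $x$ and $\sigma_1,\ldots,\sigma_{l-1}$. Fix an admissible tuple $(p,h_1,\ldots,h_j)$. For $(x,w,y)\in F_2^{m-j}\times F_2^j\times F_2^m$, define $\sigma_1,\ldots,\sigma_j$ successively by
\begin{equation}\label{tree}
\sigma_l=w_l\oplus\langle h_l(x,\sigma),y\rangle,
\end{equation}
and put $f(x,w,y)=\langle p(x,\sigma),y\rangle$.

\begin{prop}\label{isbent}
Construction (T) gives piecewise affine bent functions. Each of them comes from at most $2^{j(j+1)2^m}$ admissible tuples.
\end{prop}

\begin{proof}
For fixed $(x,\sigma)$, equations~(\ref{tree}) define an $m$-flat parametrized by $y$. These flats partition $F_2^n$, and $f$ is affine on each of them. Put $p_v=p\oplus v_1h_1\oplus\cdots\oplus v_jh_j$. Summing over the flats, we get
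$$W_f(a,v,u)=\sum_{x,\sigma}(-1)^{\langle a,x\rangle\oplus\langle v,\sigma\rangle}\sum_y(-1)^{\langle p_v(x,\sigma)\oplus u,\,y\rangle}.$$
Since $p_v$ is a bijection, exactly one inner sum is nonzero, and it equals $2^m$. So $f$ is bent.

The same calculation shows that the Walsh transform of $f(x,\cdot,\cdot)$ has the support $\{(v,p_v(x,\sigma)):v,\sigma\in F_2^j\}$. Thus $f$ leaves at most $2^j$ possibilities for each value $p_v(x,\sigma)$. The tuple is determined by the $(j+1)2^m$ values in which $v$ has weight at most $1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{bent}]
We have $\log_2|\Gamma|=m2^m$ and $\log_2|\Gamma_l|=m2^{m-j+l-1}$. By Lemma~\ref{cubes} and Proposition~\ref{isbent},
\begin{equation}\label{count}
\log_2a_n\ge2^m\bigl((2-2^{-j})m-2^j\log_2e-j(j+1)\bigr).
\end{equation}
It remains to choose $j$ with $\sqrt m\le2^j<2\sqrt m$.
\end{proof}

\begin{rem}
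For $j=1$ the main term in~(\ref{count}) is $\frac{3n}42^{n/2}$, as in~\cite{PTT}. For $j\ge2$ the Walsh supports of the subfunctions $f(x,\cdot,\cdot)$ are in general not flats. This is the generalization of the construction~(K) discussed in~\cite[Section~2]{PTT}. Contrary to the expectation stated there, such supports give the larger contribution.
\end{rem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{plat}]
Put $k=n-c=c+s$ and $j=\min\{s,\lfloor\log_2c\rfloor\}$. Choose a partition of $F_2^{c+j}$ into $j$-flats and an injection $\lambda$ from the set of its parts to $F_2^{k-j}$. Define
$$f(y,z)=\langle\lambda(C),z\rangle\quad\mbox{for }y\in C,\ z\in F_2^{k-j},$$
which is a function of the Maiorana--McFarland type (see~\cite{Car}). Only a part $C$ with $\lambda(C)=w$ contributes to $W_f(u,w)$, and its contribution is $0$ or $\pm2^k$. So $f$ is $s$-plateaued, and it is affine on the $k$-flats $C\times F_2^{k-j}$.

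The function determines both the partition and $\lambda$. There are at least $(2^{k-j}/e)^M$ injections, so Proposition~\ref{lower} gives
$$\log_2a_{n,s}\ge M(jc+k-j-2^j\log_2e).$$
Since $2^j\le c$ and $c\to\infty$, we have $j+2^j=o(jc+k)$.
\end{proof}

\section{Proof of the upper bounds}

We bound the number of objects by describing each of them with a short binary string. Every list in a description is preceded by its length, and entries of the same kind have a fixed length. All arbitrary choices follow a fixed rule.

In this section $n$ is large, $\ell=\log_2n$, and the implied constants are absolute. We fix a partition $\PP$ of $F_2^n$ into $k$-flats. A \textit{sample of density $t$} contains each part independently with probability $t$. For $R\subseteq\PP$, a flat is \textit{$R$-free} if it meets no member of $R$. In particular, every flat contained in a part outside $R$ is $R$-free.

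\begin{lemma}\label{near}
There are at most $2^{n(n+1)}$ flats in $F_2^n$. Given a flat $T$ and an integer $j\ge1$, there are at most $2^{3jn}$ flats $A$ such that $A\cap T$ is nonempty and has codimension at most $j$ in both $A$ and $T$.
\end{lemma}

\begin{proof}
A flat is given by a point and $n$ vectors. For the second claim, $A\cap T$ is cut out of $T$ by $j$ affine equations, and $A$ is spanned by $A\cap T$ and $j$ points.
\end{proof}

\begin{lemma}\label{first}
There is $R_0\subseteq\PP$ with $|R_0|\le2M/n^2$ such that every $R_0$-free flat meets fewer than $n^5$ parts. Moreover, the number of $R_0$-free $k$-flats is at most $2^{16n\ell}$.
\end{lemma}

\begin{proof}
Take a sample of density $n^{-2}$. A flat meeting at least $n^5$ parts is free with probability at most $e^{-n^3}$. The first claim follows from Lemma~\ref{near}, the union bound, and Markov's inequality.

A free $k$-flat then shares at least $2^k/n^5$ points with some part. By Lemma~\ref{near}, there are at most $M2^{15n\ell}$ such flats.
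\end{proof}

We fix such a set $R_0$. It can be described by $O(M)$ bits, and after that any other part can be described by $O(n\ell)$ bits. So we can afford to list $O(M/\ell)$ further parts at the total cost of $O(nM)$ bits.

A flat $U$ is a \textit{window} for a part $F$ if $|F\cap U|\ge|U|/(2n^5)$. Given $F$ and $U$, a part $G$ is \textit{large} if $|G\cap U|\ge|U|/n^{12}$. There are at most $n^{12}$ large parts.

For each large $G\ne F$, the flats $F\cap U$ and $G\cap U$ are disjoint. So we can fix a hyperplane $H_G$ of $U$ that contains $F\cap U$ and misses $G$. A \textit{cut} is the intersection of $U$ with at most $5\ell+1$ of these hyperplanes. The pair $(F,U)$ is \textit{good for} $R\subseteq\PP$ if every cut that meets more than $\ell^4$ large parts meets a large part from $R\setminus\{F\}$.

\begin{lemma}\label{good}
Let $U$ be a window for $F$, and let $R$ be a sample of density $1/\ell$. Then $(F,U)$ is good for $R$ with probability at least $1-1/\ell$.
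\end{lemma}

\begin{proof}
There are $2^{O(\ell^2)}$ cuts. Each of them violates the condition with probability at most $\exp(-(\ell^4-1)/\ell)$.
\end{proof}

The next lemma is the key step of the proofs.

\begin{lemma}\label{key}
Let $U$ be a window for $F$, let $(F,U)$ be good for $R$, and let $R_0\cup R\subseteq\KK\subseteq\PP\setminus\{F\}$. Then some part outside $\KK$ contains a flat $T$ with $|T|\ge|F\cap U|$ that can be recovered from $U$, $R_0$, $\KK$, and $O(n\log\ell)$ additional bits. If $F\subseteq U$, then we can take $T=F$.
\end{lemma}

\begin{proof}
Start with the flat $U$. While the current flat meets a large part $G\in\KK$, intersect it with $H_G$. Each step halves the flat and keeps $F\cap U$ inside it, so there are at most $5\ell+1$ steps. We obtain a cut $U'$ that meets no large member of $\KK$. Since $(F,U)$ is good, $U'$ meets at most $\ell^4$ large parts.

A step is specified by $G$ and by an affine function on $U$ that vanishes on $G\cap U$. Each of these has at most $n^{12}$ possibilities. So $U'$ is described by $O(\ell^2)$ bits.

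Let $T=F'\cap U'$ be a largest intersection of a part with $U'$; if $F\subseteq U$, we take $F'=F$. Then $|T|\ge|F\cap U|$. Hence $F'$ is large, $F'\notin\KK$, and $T$ is $R_0$-free.

Consider any $R_0$-free flat $A\subseteq U'$ with $|A|=|T|$. It meets fewer than $n^5$ parts. A part that is not large has fewer than $|U|/n^{12}\le2|A|/n^7$ points in $A$. So the large parts cover at least half of $A$, and one of them, say $G$, has at least $|A|/(2\ell^4)$ points in $A$.

By the choice of $T$, we have $|G\cap U'|\le|A|$. Thus $A\cap G$ has codimension at most $\log_2(2\ell^4)$ in both $A$ and $G\cap U'$. By Lemma~\ref{near}, the number of such flats $A$ is at most
$$\ell^4\,2^{3n\log_2(2\ell^4)}=2^{O(n\log\ell)}.$$
Their list depends only on $U'$, $R_0$, and $\dim T$. It remains to give $\dim T$ and the position of $T$ in this list.
\end{proof}

\begin{prop}\label{upper}
Uniformly in $k$, we have $\log_2N_n^k\le M\bigl(c\log_2n+O(n\log\log n)\bigr)$.
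\end{prop}

\begin{proof}
Let $R_1$ be a sample of density $1/\ell$. A flat meeting at least $n\ell^3$ parts is $R_1$-free with probability at most $e^{-n\ell^2}$. By Lemma~\ref{first}, we can therefore fix $R_1$ with $|R_1|\le2M/\ell$ such that every $(R_0\cup R_1)$-free $k$-flat $A$ meets fewer than $n\ell^3$ parts.

Put $r=\lfloor\log_2(n\ell^3)\rfloor$. Such a flat $A$ meets some part $G$ in codimension at most $r$. Hence $A$ lies in a flat obtained from $G$ by adding $r$ directions. Only the classes of these directions modulo $V(G)$ matter, so at most $M2^{rc}$ flats arise in this way.

Let $\UU$ be a smallest family of flats of dimension at most $k+r$ such that every $(R_0\cup R_1)$-free $k$-flat lies in one of them. It depends only on $R_0\cup R_1$, and $|\UU|\le2^{(r+1)c}$. For each part $F\notin R_0\cup R_1$ fix $U_F\in\UU$ containing $F$. This is a window for $F$.

By Lemma~\ref{good}, there is $R\subseteq\PP$ for which at most $2M/\ell$ parts $F$ belong to $R$ or have $(F,U_F)$ not good for $R$. Let $\KK$ consist of these parts and of $R_0\cup R_1$. We describe $R_0$, $R_1$, and $\KK$ by $O(nM)$ bits. For every other part $F$ we give the position of $U_F$ in $\UU$ and the string from Lemma~\ref{key}. This takes $(r+1)c+O(n\log\ell)=c\ell+O(n\log\ell)$ bits per part.
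\end{proof}

To treat $k$ much larger than $c$, we need an affine version of Tarsi's lemma. The proof follows~\cite{AL}; see also~\cite{Sze} for coverings by cosets. For a flat $F$, let $B_F$ be the space of linear forms that are constant on $F$.

\begin{lemma}\label{tarsi}
For every partition of a finite vector space over $F_2$ into $M$ flats, the sum of the spaces $B_F$ over all parts has dimension at most $M-1$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal I$ be a maximal set of parts for which $B=\sum_{F\in\mathcal I}B_F$ has dimension less than $|\mathcal I|$; if there is none, let $\mathcal I$ be empty. Then $\mathcal I$ is not the whole partition. By maximality, the spaces $B_F$ of any $j$ parts outside $\mathcal I$ span at least $j$ dimensions modulo $B$. By Rado's theorem~\cite{Rado}, this condition allows us to choose forms $\beta_F\in B_F$, $F\notin\mathcal I$, that are linearly independent modulo $B$.

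Take a point $x$ not covered by $\mathcal I$. There is a point $x'$ at which all forms of $B$ take the same values as at $x$, while every $\beta_F$ differs from its value on $F$. This point lies in no part, a contradiction.
\end{proof}

\begin{prop}\label{reduce}
For all $c\ge1$ and $k\ge1$, we have $N_n^k\le N_{4c}^{3c}\cdot2^{n(M-1)}$.
\end{prop}

\begin{proof}
The spaces $B_F+B_G$ with $F,G\in\PP$ contain fewer than $2^{4c}$ nonzero forms in total. A nonzero form $\beta$ satisfies $\beta\circ\theta=0$ with probability $2^{-4c}$ for a random linear map $\theta:F_2^{4c}\to F_2^n$. So we can choose $\theta$ such that $\beta\mapsto\beta\circ\theta$ is injective on every $B_F+B_G$. The flats $F_0=\theta^{-1}(F)$ then form a partition $\PP_0$ of $F_2^{4c}$ into $3c$-flats.

Let $E$ be the direct sum of the spaces $B_{F_0}$, in which all copies of the same form are identified. It depends only on $\PP_0$. Each $B_{F_0}$ embeds in $E$, because $E$ maps to the space of forms on $F_2^{4c}$. The inverse isomorphisms $B_{F_0}\to B_F$ agree on common forms, by injectivity on $B_F+B_G$. So they define a linear map from $E$ to the space of forms on $F_2^n$. This map and $\PP_0$ determine $\PP$, since a form has the same value on $F$ as its pullback has on $F_0$.

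It remains to show that $\dim E\le M-1$. The equations of each $F_0$ define a flat of codimension $c$ in the dual space of $E$. Any two parts of $\PP_0$ are separated by a common form, so these $M$ flats are pairwise disjoint. Hence they form a partition, and Lemma~\ref{tarsi} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{part}]
It is enough to consider sequences in which $c$ is constant or tends to infinity. If $c$ is constant, then the second bound of Proposition~\ref{lower} and Proposition~\ref{reduce} give $2^{-c}\log_2N_n^k=(1+o(1))\kappa$.

Let $c\to\infty$. The lower bound follows from Proposition~\ref{lower} with $j=\min\{k,\lfloor\log_2c\rfloor\}$. For the upper bound we distinguish three cases.

If $k\le\log_2c$, we list the direction of the part through the first uncovered point, $M$ times in succession. There are at most $2^{kc+2}$ linear subspaces of dimension $k$, so $\log_2N_n^k\le M(kc+2)$.

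If $\log_2c<k\le3c$, Proposition~\ref{upper} gives $\log_2N_n^k\le(1+o(1))Mc\log_2c$.

If $k>3c$, the previous case and Proposition~\ref{reduce} give $\log_2N_n^k\le M\bigl((1+o(1))c\log_2c+c+k\bigr)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{plat}]
An affine function on a $k$-flat is given by $k+1$ bits, so $a_{n,s}\le N_n^k\,2^{(k+1)M}$ with $k=n-c$. If $s\le(1-\varepsilon)n$, then $c\ge\varepsilon n/2$, and Proposition~\ref{upper} gives $\log_2a_{n,s}\le(1+o(1))Mc\log_2n$. For $s\ge\log_2n$ this matches the lower bound.
\end{proof}

In Proposition~\ref{upper}, the main cost was to find a window containing a part. For a bent function there is a second, dual partition, which supplies such windows cheaply.

\begin{proof}[Proof of the upper bound in Theorem~\ref{bent}]
Let $n=2m$ and $M=2^m$. Let $f$ be a bent function that is affine on the parts of a partition $\PP$ into $m$-flats. For $F\in\PP$, choose $u_F$ such that $f(x)\oplus\langle u_F,x\rangle$ is constant on $F$, and put $F^*=u_F\oplus V(F)^\perp$.

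The contribution of $F$ to $W_f$ vanishes outside $F^*$. Since $W_f$ has no zeros, the $M$ flats $F^*$ cover $F_2^n$. They have $2^m$ points each, so they form a partition $\PP^*$. The function $f$ is determined by the pairs $(F,F^*)$ and $M$ further bits. Either member of a pair is determined by the other one and $n$ bits.

Choose $R_0\subseteq\PP$ and $R_0^*\subseteq\PP^*$ by Lemma~\ref{first}. Let $\UU$ be a smallest family of $m$-flats such that every $R_0$-free $m$-flat shares at least $2^m/n^5$ points with one of them. It depends only on $R_0$. Since $\PP$ has this property, $|\UU|\le M$. For each $F\notin R_0$ fix $U_F\in\UU$ with $|F\cap U_F|\ge2^m/n^5$.

By Lemma~\ref{good}, there is $R\subseteq\PP$ for which at most $2M/\ell$ parts $F$ belong to $R$ or have $(F,U_F)$ not good for $R$. Let $\KK_0$ consist of these parts, of $R_0$, and of the parts with $F^*\in R_0^*$.

We now order the remaining parts. If $\KK_{i-1}\ne\PP$, take any $F\notin\KK_{i-1}$ and apply Lemma~\ref{key} to $F$, $U_F$, and $\KK_{i-1}$. It gives a part $F_i\notin\KK_{i-1}$, not necessarily equal to $F$, and a flat $T_i\subseteq F_i$ with $|T_i|\ge2^m/n^5$. Put $\KK_i=\KK_{i-1}\cup\{F_i\}$. The flat
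$$U_i^*=u_{F_i}\oplus V(T_i)^\perp$$
contains $F_i^*$ and has at most $n^52^m$ points. So it is a window for $F_i^*$ in the partition $\PP^*$.

After the whole sequence is fixed, take a sample $R^*\subseteq\PP^*$ of density $1/\ell$. Call an index $i$ exceptional if $F_i^*\in R^*$ or $(F_i^*,U_i^*)$ is not good for $R^*$. By Lemma~\ref{good}, we can fix $R^*$ so that $|R^*|$ and the number of exceptional indices sum to at most $3M/\ell$.

The description of $f$ starts with $R_0$, $R_0^*$, $R^*$, and the pairs $(F,F^*)$ with $F\in\KK_0$. This takes $O(nM)$ bits. Then we describe the pairs $(F_i,F_i^*)$ in order, each with one bit telling whether $i$ is exceptional. For an exceptional $i$ we spend $O(n\ell)$ bits. For any other $i$ we give the following data.
\begin{enumerate}
\item The position in $\UU$ of the window used at step $i$, and the string from Lemma~\ref{key}. Since $\KK_{i-1}$ is already known, they determine $T_i$.
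\item The point $u_{F_i}$. Together with $T_i$, it determines $U_i^*$.
\item The string from Lemma~\ref{key} for the partition $\PP^*$, the part $F_i^*\subseteq U_i^*$, and the known set $R_0^*\cup R^*$. It determines $F_i^*$, and therefore also $F_i=T_i\oplus V(F_i^*)^\perp$.
\end{enumerate}
These data take $O(n\log\ell)$ bits. Hence the whole description has length $O(Mn\log\ell)$.
\end{proof}

\section{Bounds on the number of vectorial bent functions}

The Maiorana--McFarland construction gives $\log_2b_{n,m}\ge(1-o(1))\frac n22^{n/2}$ for all $m\le n/2$~\cite{Nyb}. To prove the upper bound, we show that a vectorial bent function is determined by its values at a small number of random points.

\begin{proof}[Proof of Theorem~\ref{vect}]
Put $N=2^n$, $\lambda=2^{n-m}$, and $t=\lceil8N2^{-m/3}\rceil$. If $t>N$, then $m$ is bounded and the trivial bound $m2^n$ suffices. So let $t\le N$, and let $\Phi:F_2^n\to F_2^m$ be bent.

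Fix $(x,y)\in F_2^n\times F_2^m$. Call a triple $(z_1,z_2,z_3)$ of points different from $x$ \textit{suitable} if
$$z_1\oplus z_2\oplus z_3=x\qquad\mbox{and}\qquad\Phi(z_1)\oplus\Phi(z_2)\oplus\Phi(z_3)=y.$$
For a given $z_1\ne x$, these equations have exactly $\lambda$ solutions, because $\Phi$ is bent. The two triples with $z_2=x$ or $z_3=x$ are solutions if and only if $y=\Phi(x)$. Hence every point other than $x$ occurs in each position of exactly $d$ suitable triples, where
$$d=\lambda-2\ \mbox{ if }y=\Phi(x),\qquad d=\lambda\ \mbox{ otherwise}.$$

Choose three lists of $t$ independent uniform points each. Let $Z$ be the number of suitable triples whose $i$-th entry is taken from the $i$-th list, counted with multiplicity. Then $\mathbb EZ=t^3(N-1)d/N^3$.

To bound the variance, we write $Z$ as a sum of $t^3$ indicators and sort pairs of indicators by the number of common list entries.
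\begin{itemize}
\item With three common entries, the covariance is at most $\lambda/N^2$.
\item With two common entries, it is at most $\lambda/N^3$. Indeed, two random points extend to a suitable triple with probability at most $\lambda/N$, and the extension is unique.
\item With one common entry, it is at most $\lambda^2/N^5$. Indeed, the conditional probability of being suitable equals $d/N^2$ unless the common point is $x$, in which case it is $0$.
\end{itemize}
Other pairs are independent. Therefore
$$\operatorname{Var}Z\le\frac{t^3\lambda}{N^2}+\frac{3t^4\lambda}{N^3}+\frac{3t^5\lambda^2}{N^5}\le\frac{7t^3\lambda}{N^2}.$$

The two possible values of $\mathbb EZ$ differ by at least $t^3/N^2$. Let us guess whether $y=\Phi(x)$ according to which of them is closer to $Z$. By Chebyshev's inequality, the guess is wrong with probability at most
$$28\lambda N^2/t^3\le28/512<1/16.$$

Repeat the experiment $J=2n+1$ times independently and take the majority. It is wrong with probability at most $2^J16^{-J/2}=2^{-J}$. Since there are fewer than $2^J$ pairs $(x,y)$, some choice of the $3tJ$ points gives the right answer for all pairs at once.

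The guesses use only the values of $\Phi$ at the chosen points. So $\Phi$ is determined by $3tJ$ pairs $(z,\Phi(z))$, and
$$\log_2b_{n,m}\le3tJ(n+m)=O(n^22^{n-m/3}).\qedhere$$
\end{proof}

For $m=n/2$, the quantity $\frac1n\log_2\log_2b_{n,m}$ thus lies between $\frac12-o(1)$ and $\frac56+o(1)$. The argument gives no saving for $m=1$. It also remains open whether the factor $\log\log n$ in Theorem~\ref{bent} can be removed.

\end{document}
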